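\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Splitting of the topological phase transitions in random Kitaev $\alpha$-chains of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Kitaev chain with couplings of ranges $\alpha=0,\dots,d$, a direct transition that changes the number of edge Majorana Zero Modes by more than one requires a degenerate Lyapunov exponent. For $d=2$, the exact solution of Monthus shows that Cauchy disorder removes the direct transition. We prove this for every range $d$ and every distribution with finite logarithmic moments: in a connected chain, non-constant independent noise on a single coupling makes all $d$ Lyapunov exponents distinct. The noise may be arbitrarily weak or binary, and it may be added to any stationary background. All intermediate phases then appear, with widths bounded below uniformly over compact classes of backgrounds. When the couplings of one site are instead correlated with each other, we determine all the exceptions. Apart from common factors and decoupled chains, they form two explicit families of binary disorder.
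\end{abstract}

\maketitle

\section{Introduction}

A time-reversal-symmetric chain of free spinless fermions can be written with two flavors $a_m,b_m$ of Majorana operators, in such a way that only different flavors are coupled \cite{kitaev,fidkowski}. If the couplings have finite range, a relabelling of the $a_m$ turns the Hamiltonian into a sum of Kitaev $\alpha$-chains with real couplings
\begin{eqnarray}
H=\sum_{\alpha=0}^d H_\alpha= i\sum_m b_m \sum_{\alpha=0}^d K_{m,m+\alpha}\,a_{m+\alpha}
\label{ham}
\end{eqnarray}
The phase $n\in\{0,\dots,d\}$ has $n$ Majorana Zero Modes on the left edge. For homogeneous couplings $K_{m,m+\alpha}=k_\alpha$, the index $n$ counts the roots of $\sum_\alpha k_\alpha z^\alpha$ in the unit disk \cite{verresen}. Complex roots cross the circle in conjugate pairs, so jumps of $n$ by two are common, and jumps up to $d$ are possible.

Disorder is expected to break these jumps into unit steps. This was found at weak disorder for multichannel wires \cite{brouwer,rieder}. Motrunich, Damle and Huse \cite{motrunich} derived it from the premise that the Lyapunov exponents of a random system are distinct. For $d=2$, Lieu, Lee and Knolle \cite{lieu} observed the intermediate phase $n=1$ numerically when $K_{m,m}$ is random. Monthus \cite{monthus} obtained it from an exact solution when $K_{m,m+1}$ has a Cauchy distribution. Longer ranges have been studied in particular models \cite{francica,mannai}.

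The premise does not follow directly from the theory of random matrix products. The criteria of Furstenberg \cite{furstenberg}, Guivarc'h and Raugi \cite{guivarch}, Gol'dsheid and Margulis \cite{goldsheid}, and Bader and Furman \cite{bader} assume that the transfer matrices generate a large group. This has been verified for Anderson strips \cite{goldsheid}, and for chiral strips whose hopping matrices range over an open set \cite{shapiro}. In the presence of a general background, Refs \cite{kifer,goldsheid2,gorodetski,cai} concern the top exponent, while Ref. \cite{bednarski} separates all the exponents with absolutely continuous noise on the whole matrix. In Eq. \ref{ham}, the noise may consist of two values of a single matrix element.

Our aim is to settle the question for Eq. \ref{ham} with arbitrary $d\geq2$. We obtain three results.

(i) Independent noise on any one coupling of a connected chain separates all the Lyapunov exponents, whatever the distribution of the noise and whatever the stationary background (Theorem 1).

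(ii) The exponents then depend continuously on the model. Neighboring phases therefore differ by one unit, and no tuning of the background can close an intermediate phase (Theorem 2).

(iii) The premise can fail when the couplings of one site are correlated. For independent sites, we list all the exceptions with their multiplicities (Theorem 3).

Section \ref{sec_reminder} fixes the notation and recalls the theorems that we use. Section \ref{sec_deg} derives a constraint on degenerate exponents. Results (i), (ii) and (iii) are proved in sections \ref{sec_single}, \ref{sec_phase} and \ref{sec_corr}, and are discussed in section \ref{sec_conclusion}. Appendix \ref{sec_app} contains an algebraic computation.

\section{Reminder on edge Zero Modes and Lyapunov exponents}
\label{sec_reminder}

\subsection{Product of random $d\times d$ matrices}

The operator $\sum_m u_m a_m$ commutes with $H$ when
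\begin{eqnarray}
\sum_{\alpha=0}^d K_{m,m+\alpha}\,u_{m+\alpha}=0
\label{rec}
\end{eqnarray}
for all $m$. Let $T_m$ be the transfer matrix that sends $(u_m,\dots,u_{m+d-1})$ to $(u_{m+1},\dots,u_{m+d})$. We always assume that the two extreme couplings are almost surely non-zero, and that
\begin{eqnarray}
\ell\equiv\sum_{\alpha=0}^d\ln^+\vert K_{0,\alpha}\vert+\ln^+\frac{1}{\vert K_{0,0}\vert}+\ln^+\frac{1}{\vert K_{0,d}\vert}
\label{ell}
\end{eqnarray}
has a finite disorder average $\overline{\ell}$. For stationary ergodic couplings, the Oseledets theorem \cite{arnold} then gives non-random Lyapunov exponents $\gamma_1\geq\dots\geq\gamma_d$. When none of them vanishes, the number $n$ of normalizable solutions on the right half-line is the number of negative exponents (see Ref. \cite{graf} for the relation with the bulk invariant).

\subsection{Widths of the intermediate phases}

The tilt
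\begin{eqnarray}
K_{m,m+\alpha}\to e^{h\alpha}K_{m,m+\alpha}
\label{tilt}
\end{eqnarray}
plays the role of the dimerization of Ref. \cite{motrunich}. It multiplies the solutions by $e^{-hm}$, and so it shifts every exponent by $-h$. The intermediate phase $n\in\{1,\dots,d-1\}$ thus occupies the interval
\begin{eqnarray}
\gamma_{d-n+1}<h<\gamma_{d-n}
\label{width}
\end{eqnarray}
The gaps between exponents are the widths of the intermediate phases, and an exponent of multiplicity $r$ produces a direct jump of $n$ by $r$.

\subsection{Past, future and invariance principle}

All our models have the form
\begin{eqnarray}
T_m=T(\theta^m\xi,V_m)
\end{eqnarray}
The background $\xi$ is drawn from a standard probability space with an invertible ergodic measure-preserving shift $\theta$. The variables $V_m$ are independent of $\xi$ and of each other, and have a common law $\mu$. The couplings of site $m$ depend continuously on $V_m$. The shift of the pair $(\xi,V)$ is ergodic, because the shift of $V$ is mixing.

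We call $(\xi,V_{m<0})$ the {\it past} and $(\xi,V_{m\geq0})$ the {\it future}. They are independent at fixed $\xi$. A random object on which $GL_d(\mathbb R)$ acts is {\it covariant} if shifting the disorder by one site amounts to applying $T_0$.

For each exponent $\gamma$, the Oseledets theorem gives a covariant decomposition
\begin{eqnarray}
\mathbb R^d=E_+\oplus E\oplus E_-
\label{split}
\end{eqnarray}
where $E$ corresponds to $\gamma$, $E_+$ to the larger exponents and $E_-$ to the smaller ones. The spaces $E_+$ and $E_+\oplus E$ depend only on the past. The spaces $E_-$ and $E\oplus E_-$ depend only on the future.

We use two further results. First, every measurable cocycle of invertible matrices admits a covariant random probability measure on projective space \cite{arnold}. The second result is the following.

{\it Invariance principle of Ledrappier} \cite{ledrappier,avila}. Let $\tau$ be an invertible measure-preserving map of a standard probability space. Let $\mathcal B$ be a $\sigma$-algebra with $\tau^{-1}\mathcal B\subset\mathcal B$, whose iterates generate the full $\sigma$-algebra. Consider a $\mathcal B$-measurable cocycle $T$ in $GL_r(\mathbb R)$ with $\ln^+\Vert T^{\pm1}\Vert$ integrable. If all its Lyapunov exponents are equal, then every covariant random probability measure on projective space is $\mathcal B$-measurable.

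\section{Study of a degenerate Lyapunov exponent}
\label{sec_deg}

\subsection{Group generated by the local changes of the disorder}

Fix $\xi$. A value $v$ in the support of $\mu$ is {\it admissible} at site $m$ if it gives non-zero extreme couplings there. Choose an admissible value at each site. This defines a reference chain, with transfer matrices $T_m$ and propagators $\Phi_m$ from site $0$ to site $m\in\mathbb Z$. Let $\Gamma$ be the group generated by all the matrices
\begin{eqnarray}
R_m=\Phi_m^{-1}T_m^{-1}T_m'\Phi_m
\label{gen}
\end{eqnarray}
where $T_m'$ corresponds to another admissible value at site $m$. We write $G$ for the Zariski closure of $\Gamma$ in $GL_d(\mathbb R)$, $G^0$ for its identity component as a Lie group, and $\mathfrak g$ for its Lie algebra. Since $T_m$ and $T_m'$ differ only in their last row, each generator fixes a hyperplane pointwise. This has a classical consequence (compare Ref. \cite{beukers}).

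{\it Dichotomy. If $\Gamma$ is irreducible on $\mathbb C^d$, then $\mathfrak g$ is either irreducible on $\mathbb C^d$ or diagonalizable over $\mathbb C$.}

Indeed, let $F\subset\mathbb C^d$ be a minimal non-zero $\mathfrak g$-invariant subspace. Its images under $\Gamma$ are also minimal invariant subspaces, because $\Gamma$ normalizes $\mathfrak g$. If $\dim F\geq2$, each generator fixes a non-zero vector of $F$. It therefore maps $F$ to itself, and so $F=\mathbb C^d$. If $\dim F=1$, the images of $F$ are invariant lines that span $\mathbb C^d$.

\subsection{Covariant random lines}
\label{sub_line}

Let $L$ be a covariant random line in a tensor representation of $GL_d(\mathbb R)$. Assume that it depends only on the past, or only on the future. We claim that for almost every $\xi$ and for every subspace $Y$,
\begin{eqnarray}
L\subset Y\ \Longrightarrow\ G^0L\subset Y\qquad\text{for almost every }V
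\label{line}
\end{eqnarray}
The proof adapts the maximal-mass argument of Furstenberg \cite{furstenberg}. We write it for the past, the other case being its mirror image.

Define the mass of a subspace $Z$ by $\mathcal M_\xi(Z)={\rm Prob}(L\subset Z\,\vert\,\xi)$. Since $V_0$ is independent of the past, covariance gives
\begin{eqnarray}
\mathcal M_{\theta\xi}(Z)=\int d\mu(v)\,\mathcal M_\xi\left(T(\xi,v)^{-1}Z\right)
\label{mass}
\end{eqnarray}
Let $j$ be the smallest dimension in which subspaces of positive mass exist for a non-negligible set of $\xi$. Two distinct subspaces of dimension $j$ have an intersection of zero mass. The largest mass $w(\xi)$ in dimension $j$ is therefore attained. Eq. \ref{mass} gives $w(\theta\xi)\leq w(\xi)$, so $w$ is a positive constant by ergodicity.

Let $\mathcal F(\xi)$ be the finite family of subspaces of dimension $j$ and mass $w$. By Eq. \ref{mass}, $T(\xi,v)^{-1}\mathcal F(\theta\xi)\subset\mathcal F(\xi)$ for almost every $v$. The cardinality of $\mathcal F$ is thus non-increasing under $\theta$, hence constant, and
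\begin{eqnarray}
T(\xi,v)\mathcal F(\xi)=\mathcal F(\theta\xi)
\label{family}
\end{eqnarray}
By continuity, this holds for every admissible $v$. So $\Gamma$ permutes $\mathcal F(\xi)$. This is an algebraic condition, so $G$ also permutes $\mathcal F(\xi)$, and $G^0$ preserves each member.

By Eq. \ref{family}, the event that $L$ lies in a member of $\mathcal F(\xi)$ is shift-invariant. Its probability is positive, hence equal to one. Finally, each member either lies in $Y$, or meets $Y$ in a subspace of dimension less than $j$, which has zero mass. This proves Eq. \ref{line}.

\subsection{Tensor carried by a degenerate Oseledets space}

Suppose that the space $E$ of Eq. \ref{split} has dimension $r\geq2$. Choose a covariant random probability measure $\mathfrak m$ on its projective space. There are two natural identifications
\begin{eqnarray}
(E_+\oplus E)/E_+\ \simeq\ E\ \simeq\ (E\oplus E_-)/E_-
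\label{quot}
\end{eqnarray}
In orthonormal frames chosen as measurable functions of the future, the cocycle on the right quotient depends only on the future. It is log-integrable and has a single exponent. By the invariance principle, $\mathfrak m$ read in the right quotient depends only on the future. The same principle for the inverse cocycle shows that $\mathfrak m$ read in the left quotient depends only on the past.

We now attach to $\mathfrak m$ a line of tensors $\sigma\subset{\rm Sym}^l(\Lambda^jE)$. There are two cases.

(a) Some proper subspace of $E$ has positive measure. Let $j$ be the smallest dimension of such a subspace, and let $F_1,\dots,F_l$ be the subspaces of dimension $j$ with the largest measure. The line $\sigma$ is spanned by the symmetric product of their Pl\"ucker vectors. By unique factorization, it determines the set $\{F_i\}$.

(b) Every proper subspace has zero measure. Following Tyler \cite{tyler}, fix a positive definite quadratic form $Q_0$ on $E$. Among the positive definite forms $Q$ with the same determinant, minimize
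\begin{eqnarray}
\int d\mathfrak m(e)\,\ln\frac{Q(e)}{Q_0(e)}
\end{eqnarray}
In a suitable basis, any two such forms lie on a path $Q_t(e)=\sum_i\exp(tc_i)\,e_i^2$ with $\sum_ic_i=0$. All the coordinates $e_i$ are non-zero $\mathfrak m$-almost everywhere. Along a non-constant path, the integral is therefore strictly convex, with asymptotic slope $\max_ic_i>0$. So there is a unique minimizer, and up to a factor it does not depend on $Q_0$. The line $\sigma\subset{\rm Sym}^2E$ is spanned by its dual tensor, so that $j=1$ and $l=2$.

Both constructions commute with linear isomorphisms. Hence $\sigma$ is covariant, and by ergodicity the case and the integers $j,l$ are non-random. Like $\mathfrak m$, the line $\sigma$ depends only on the past in the left quotient of Eq. \ref{quot}, and only on the future in the right quotient.

\subsection{Matching between the past and the future}

Let $k=\dim E_+$, and let $e_+$ span $\Lambda^kE_+$. The map $\iota(e)=e_+\wedge e$ from $\Lambda^jE$ to $\Lambda^{k+j}\mathbb R^d$ is well defined on the left quotient. Thus
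\begin{eqnarray}
L=({\rm Sym}^l\iota)\,\sigma
\end{eqnarray}
is a covariant line that depends only on the past.

Let $\omega$ be a non-zero $k$-form on $\mathbb R^d/(E\oplus E_-)$. Contraction with $\omega$, followed by reduction modulo $E_-$, defines a map $\pi$ from $\Lambda^{k+j}\mathbb R^d$ to the $j$-th exterior power of the right quotient. The subspace
\begin{eqnarray}
Y=({\rm Sym}^l\pi)^{-1}\,\sigma
\end{eqnarray}
depends only on the future. Since $\pi\iota$ is the non-zero multiple $\omega(e_+)$ of the identity, we have $L\subset Y$. At fixed $\xi$, the line $L$ and the subspace $Y$ are independent. Eq. \ref{line} therefore gives $G^0L\subset Y$ almost surely.

Take $M\in G^0$ close to the identity. Write it in blocks according to Eq. \ref{split}, with the index $0$ for $E$. In $Me_+\wedge Me_1\wedge\dots\wedge Me_j$, each $e_i\in E$ can be replaced by $e_i-M_{++}^{-1}M_{+0}e_i$, whose image has no component on $E_+$. This yields
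\begin{eqnarray}
\pi M\iota=\omega(e_+)\det(M_{++})\,\Lambda^j\Sigma(M),
\qquad
\Sigma(M)=M_{00}-M_{0+}M_{++}^{-1}M_{+0}
\end{eqnarray}
So the Schur complement $\Sigma(M)$ preserves the line $\sigma$. For $X\in\mathfrak g$ we have $\Sigma(e^{tX})=1+tX_{00}+O(t^2)$, which gives the following.

{\it Constraint. If $\dim E\geq2$, then almost surely the blocks $X_{00}$ of the elements $X\in\mathfrak g$ satisfy one of two conditions. In case (a), they all preserve a subspace $0\neq F_1\subsetneq E$. In case (b), they are all sums of a scalar and an antisymmetric operator, for one Euclidean structure on $E$.}

\subsection{Conclusion : criterion for non-degenerate exponents}
\label{sub_crit}

Consider the property
\begin{eqnarray}
\mathfrak g\text{ is irreducible and contains an operator of rank one}
\label{R}
\end{eqnarray}
We write $y\otimes f$ for the operator $u\mapsto f(u)\,y$. Eq. \ref{R} implies that for any subspaces $F\neq\mathbb R^d$ and $F'\neq0$,
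\begin{eqnarray}
\mathfrak g\text{ contains some }y\otimes f\text{ with }y\notin F\text{ and }f\vert_{F'}\neq0
\label{generic}
\end{eqnarray}
To see this, start from $y_0\otimes f_0\in\mathfrak g$ and consider its conjugates $My_0\otimes f_0M^{-1}$ with $M\in G^0$. By irreducibility, each of the two conditions fails only on a proper analytic subset of the connected manifold $G^0$. Two such subsets cannot cover $G^0$.

Eq. \ref{generic} contradicts both cases of the Constraint. In case (a), take $F=E_+\oplus F_1\oplus E_-$ and $F'=F_1$: the resulting block does not preserve $F_1$. In case (b), take $F=E_+\oplus E_-$ and $F'=E$: the resulting block has rank one. But a scalar plus an antisymmetric operator is invertible if the scalar is non-zero, and has even rank otherwise.

Hence {\it if Eq. \ref{R} holds for almost every $\xi$, all the Lyapunov exponents are distinct.}

\section{Independent noise on a single coupling in an arbitrary background}
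\label{sec_single}

Fix a range $\beta\in\{0,\dots,d\}$ and consider the couplings
\begin{eqnarray}
K_{m,m+\beta}=\xi_{m,\beta}+V_m,\qquad K_{m,m+\alpha}=\xi_{m,\alpha}\quad\text{for }\alpha\neq\beta
\label{model}
\end{eqnarray}
The law $\mu$ of the real variables $V_m$ is not a single point. The background $\xi$ is any stationary ergodic sequence in $\mathbb R^{d+1}$. It can be homogeneous, periodic or quasi-periodic with a random origin, or random with arbitrary correlations.

Let $q=\gcd(\beta,d)$, with $q=d$ when $\beta=0$. On the residues modulo $q$, draw an arrow from $m$ to $m+\alpha$ for every pair $(m,\alpha)$ with $\xi_{m,\alpha}\neq0$. The chain is {\it connected} if, almost surely, every residue can be reached from every other one. This is automatic when $q=1$. It also holds when $K_{m,m+1}$ never vanishes. Some condition of this kind is needed, since $H_0+H_d$ consists of $d$ decoupled chains with the same exponent.

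\subsection{Form of the generators}

Identify $\mathbb C^d$ with the space of solutions of Eq. \ref{rec} on $\mathbb Z$ for the reference chain, and let $\delta_m(u)=u_m$. Let $\psi^{(m)}$ be the solution with
\begin{eqnarray}
\psi^{(m)}_m=1,\qquad\psi^{(m)}_{m+1}=\dots=\psi^{(m)}_{m+d-1}=0,\qquad\psi^{(m)}_{m+d}=-\frac{K_{m,m}}{K_{m,m+d}}\neq0
\label{psi}
\end{eqnarray}
Any $d$ consecutive solutions $\psi^{(m)},\dots,\psi^{(m+d-1)}$ form a basis, because their values on the sites $m+d,\dots,m+2d-1$ form an invertible triangular matrix.

For almost every $\xi$, each site has at least two admissible values. Changing $V_m$ changes the value of $u_{m+d}$ computed from Eq. \ref{rec} by a non-zero multiple of $u_{m+\beta}$. The generators of Eq. \ref{gen} are therefore
\begin{eqnarray}
R_m=1+c_m\,\psi^{(m)}\otimes\delta_{m+\beta},\qquad c_m\neq0
\label{gensingle}
\end{eqnarray}

\subsection{Irreducibility of the group}

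Let $F\neq0$ be a $\Gamma$-invariant subspace. Let $I$ be the set of sites where some element of $F$ is non-zero. If $m+\beta\in I$, Eq. \ref{gensingle} gives $\psi^{(m)}\in F$, so that $m$ and $m+d$ belong to $I$. Thus $I$ is stable under the translations by $-\beta$ and by $d-\beta$.

For $0<\beta<d$, it follows that $I$ is a non-empty union of residue classes modulo $q$. The same holds on a right half-line for $\beta=0$, and on a left half-line for $\beta=d$. We work far inside this region. There, $m\in I$ implies $\psi^{(m)}\in F$, because $q$ divides $\beta$.

Suppose that some residue is missing from $I$. By connectedness, some arrow goes from a missing residue to a residue of $I$. By Poincar\'e recurrence for $\theta^{\pm q}$, this arrow is realized arbitrarily far in both directions. So our region contains a site $m\notin I$ such that $m+\alpha\in I$ and $K_{m,m+\alpha}\neq0$ for some $\alpha>0$.

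Take the smallest such $\alpha$, and write Eq. \ref{rec} at site $m$ for $\psi^{(m+\alpha)}\in F$. The terms with $\alpha'<\alpha$ vanish by the choice of $\alpha$. Those with $\alpha'>\alpha$ vanish by Eq. \ref{psi}. What remains is $K_{m,m+\alpha}=0$, a contradiction.

Hence no residue is missing, and $F$ contains $d$ consecutive solutions $\psi^{(m)}$. So $\Gamma$ is irreducible on $\mathbb C^d$.

\subsection{Existence of a nilpotent operator of rank one}

If $\Gamma$ contains $1+N$ with $N$ nilpotent of rank one, it contains $1+tN$ for all integers $t$. Then $G$ contains $1+tN$ for all real $t$, and $N\in\mathfrak g$. For $0<\beta<d$, the generators already have this form, because $\psi^{(m)}_{m+\beta}=0$.

For $\beta=0$ or $\beta=d$, the generators may have order two, as happens for a coupling with a random sign. By connectedness, some site $m$ has a non-zero coupling of range $0<\alpha<d$. Choose such an $\alpha$ as close to $\beta$ as possible, and set $m'=m+\alpha-\beta$.

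For the solution $\psi^{(m')}$, Eq. \ref{rec} at site $m$ contains only the terms of ranges $\alpha$ and $\beta$. The first is non-zero, so $\psi^{(m')}_{m+\beta}\neq0$. On the other hand $\psi^{(m)}_{m'+\beta}=\psi^{(m)}_{m+\alpha}=0$. Multiplying out gives
\begin{eqnarray}
R_mR_{m'}R_m^{-1}R_{m'}^{-1}=1+\frac{c_mc_{m'}\,\psi^{(m')}_{m+\beta}}{\det R_{m'}}\ \psi^{(m)}\otimes\delta_{m+\alpha}
\end{eqnarray}
which has the required form.

\subsection{Conclusion : all the intermediate phases are present}

The Lie algebra $\mathfrak g$ contains a non-zero nilpotent operator, so it is not diagonalizable. By the Dichotomy it is irreducible, and Eq. \ref{R} holds. The criterion of subsection \ref{sub_crit} gives our first result.

{\bf Theorem 1.} {\it Consider a connected chain of the form of Eq. \ref{model}, with $\overline{\ell}<\infty$ and non-constant noise. Then
\begin{eqnarray}
\gamma_1>\gamma_2>\dots>\gamma_d
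\end{eqnarray}
Under the tilt of Eq. \ref{tilt}, each of the phases $n=0,1,\dots,d$ occupies a non-empty open interval.}

For $d=2$ with a homogeneous background, the choice $\beta=1$ contains the Cauchy model of Ref. \cite{monthus}. The choice $\beta=0$ with $k_1\neq0$ contains the model of Ref. \cite{lieu}.

\subsection{Example of independent couplings}

Let all the $K_{m,m+\alpha}$ be independent, with laws that depend only on $\alpha$. Assume that at least one of these laws is not a single point. Let $g$ be the greatest common divisor of the ranges $\alpha$ whose coupling is not identically zero.

The chain then consists of $g$ decoupled chains of range $d/g$ with the same law. If $d/g=1$, each has a single exponent. Otherwise, take one random coupling as the noise and the others as the background. Each chain is connected, because its ranges have no common divisor, and Theorem 1 applies. Hence {\it for independent couplings, every Lyapunov exponent has multiplicity exactly $g$.}

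\section{Stability of the phase diagram}
\label{sec_phase}

Theorem 1 describes the transitions driven by the tilt. Other control parameters require the continuity of the exponents, which we prove by the method of Furstenberg and Kifer \cite{fk}. In this section, $d$ and $\beta$ are fixed, the chains are connected, and the noise is non-constant. We also allow non-ergodic stationary backgrounds, for which $\gamma_j$ denotes the average over the ergodic components.

\subsection{Growth of an arbitrary initial plane}

Fix an ergodic component and $0<k<d$. By Theorem 1, the $d-k$ smallest exponents define a slow plane $S$ of dimension $d-k$, which depends only on the future. We claim that for almost every $\xi$ and every $k$-plane $U$,
\begin{eqnarray}
U\cap S=0\qquad\text{for almost every }V
\label{transverse}
\end{eqnarray}

Apply Eq. \ref{line} to the line of $k$-forms on $\mathbb R^d/S$, with $Y$ the space of $k$-forms that vanish on $\Lambda^kU$. If Eq. \ref{transverse} failed, there would be a plane $S$ with $MS\cap U\neq0$ for all $M\in G^0$.

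Choose $S'=MS$ for which this intersection has the smallest dimension. Since $S'+U\neq\mathbb R^d$, Eq. \ref{generic} provides $y\otimes f\in\mathfrak g$ with $y\notin S'+U$ and with $f$ non-zero on $S'\cap U$. Its exponential is $1+s\,y\otimes f$ with $s\neq0$. The image of $S'$ under this exponential meets $U$ in $S'\cap U\cap\ker f$, which has a smaller dimension. This contradiction proves Eq. \ref{transverse}.

By the Oseledets theorem, the $k$-volume of $U$ thus grows almost surely at the rate $\gamma_1+\dots+\gamma_k$.

\subsection{Continuity of the Lyapunov exponents}

Consider a sequence of models whose background laws $\nu_i$ and noise laws $\mu_i$ converge weakly to those of a model $(\nu,\mu)$. Assume that $\ell$ is uniformly integrable along the sequence.

Let $\eta_i$ be the joint law of $\xi$ and of the plane $U$ associated with the $k$ largest exponents, for $1\leq k\leq d$. Let $\varphi(\xi,U,v)$ be the logarithm of the factor by which $T(\xi,v)$ multiplies the $k$-volume of $U$. Since $U$ is covariant and depends only on the past, the pair $(\theta\xi,T(\xi,v)U)$ has law $\eta_i$ under $\eta_i\otimes\mu_i$. Moreover
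\begin{eqnarray}
\gamma_1^{(i)}+\dots+\gamma_k^{(i)}=\int\varphi\ d\eta_i\,d\mu_i
\label{furst}
\end{eqnarray}

The laws $\eta_i$ are tight, because the Grassmannian is compact. Let $\eta$ be the limit of a subsequence. The functions $T$ and $\varphi$ are continuous outside the set where an extreme coupling vanishes, and this set is negligible for the limit. We also have $\vert\varphi\vert\leq C(1+\ell)$. Hence $\eta$ has the same stationarity property, and Eq. \ref{furst} converges along the subsequence to $\int\varphi\,d\eta\,d\mu$.

Now draw $(\xi,U)$ from $\eta$, and draw $V_{m\geq0}$ independently. By the Birkhoff theorem, $\int\varphi\,d\eta\,d\mu$ is the average growth rate of the volume of $U$. By Eq. \ref{transverse}, which is trivial for $k=d$, this is the sum $\gamma_1+\dots+\gamma_k$ of the limit model. The value does not depend on the subsequence, so every exponent converges.

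\subsection{Conclusion : unit steps and uniform widths}

At most one exponent vanishes at a given point, and the others keep their signs nearby. Furthermore, the stationary laws on a compact set of backgrounds form a compact set. On it, each gap $\gamma_j-\gamma_{j+1}$ is continuous and positive. This gives our second result.

{\bf Theorem 2.} {\it In the class of Theorem 1, the exponents are continuous under weak convergence of the laws of the background and of the noise, as long as $\ell$ is uniformly integrable. In particular:

(1) In a family of chains that is continuous in this sense, every point has a neighborhood where $n$ takes at most two values, and these are consecutive.

(2) Fix $\mu$. Let $\Omega$ be a compact shift-invariant set of connected backgrounds, such that $\ell$ is integrable with respect to $\mu$ uniformly over $\Omega$. There is a constant $c(\Omega,\mu)>0$ such that $\gamma_j-\gamma_{j+1}\geq c(\Omega,\mu)$ for all $j$ and all stationary backgrounds in $\Omega$.}

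For instance, let $\gcd(\beta,d)=1$ and $\overline{\ln^+\vert V_0\vert}<\infty$. Then $\Omega$ can be the set of all backgrounds with $\vert\xi_{m,\alpha}\vert\leq\kappa$ and $\vert\xi_{m,0}\vert,\vert\xi_{m,d}\vert\geq1/\kappa$.

\subsection{Example $H_0+H_1+H_2$ with Cauchy noise}

For $d=2$ and $\beta=1$, with Cauchy noise of half-width $W$, the method of Ref. \cite{monthus} gives an explicit bound for every background. The ratio $\rho_m=K_{m-1,m+1}u_{m+1}/u_m$ satisfies
\begin{eqnarray}
\rho_{m+1}=-K_{m,m+1}-\frac{J_m}{\rho_m},\qquad J_m=K_{m,m}K_{m-1,m+1}
\end{eqnarray}
Start from an independent Cauchy variable $\rho_0$ of half-width $W$. At fixed $\xi$, each $\rho_m$ is then a Cauchy variable, with some center $x_m$ and half-width $y_m$. The average of $\ln\rho_m^2$ is $\ln(x_m^2+y_m^2)$, and
\begin{eqnarray}
y_{m+1}=W+\frac{\vert J_m\vert\,y_m}{x_m^2+y_m^2}
\label{cauchy}
\end{eqnarray}

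Let $\langle\cdot\rangle$ denote the average over $\xi$ and over $1\leq m\leq N$. Since $y_m\geq W$ and $\vert x_{m+1}+iy_{m+1}\vert\leq\vert\xi_{m,1}\vert+W+\vert J_m\vert/W$, the boundary terms below vanish as $N\to\infty$. The determinant gives $\gamma_1+\gamma_2=\overline{\ln\vert K_{0,0}/K_{0,2}\vert}$, so that
\begin{eqnarray}
\gamma_1-\gamma_2=\lim_{N\to\infty}\left\langle\ln\frac{x_m^2+y_m^2}{\vert J_m\vert}\right\rangle=\lim_{N\to\infty}\langle t_m\rangle,\qquad t_m\equiv\ln\frac{y_m}{y_m-W}
\end{eqnarray}
By definition $y_m(y_m-W)=W^2/[4\sinh^2(t_m/2)]$, while Eq. \ref{cauchy} gives $y_m(y_{m+1}-W)\leq\vert J_m\vert$. Averaging the logarithms and using the concavity of $\ln\sinh$, we obtain
\begin{eqnarray}
\gamma_1-\gamma_2\geq2\,{\rm arcsinh}\frac{W}{2J},\qquad\ln J\equiv\frac12\,\overline{\ln\vert K_{0,0}K_{0,2}\vert}
\label{optimal}
\end{eqnarray}
The exact solution of Ref. \cite{monthus} at $k_1=0$ attains this bound. So for given $J$, no background produces a narrower phase $n=1$.

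\section{Explicit classification for correlated couplings}
\label{sec_corr}

Now let the rows $(K_{m,m},\dots,K_{m,m+d})$ be independent and identically distributed, with an arbitrary joint law within a row. There is no background. The role of $V_m$ is played by the monic symbol
\begin{eqnarray}
p(z)=\sum_{\alpha=0}^dp_\alpha z^\alpha,\qquad p_\alpha=\frac{K_{m,m+\alpha}}{K_{m,m+d}}
\end{eqnarray}
and the transfer matrix is its companion matrix $T_p$. Let $\mathcal P$ be the support of the law of $p$ among the monic polynomials with $p(0)\neq0$.

Two companion matrices generate a hypergeometric group, and the algebraic alternatives met below are those of Beukers and Heckman \cite{beukers}. We use {\it Levelt's theorem} from that paper. It states that if $A,B\in GL_d(\mathbb C)$ have coprime characteristic polynomials and $A-B$ has rank one, then they are simultaneously conjugate to the corresponding companion matrices.

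\subsection{Removal of common factors and of decoupled chains}

Suppose that all the symbols are divisible by $D(z)$. The solutions of the recurrence with symbol $D$ form a subspace invariant under every $T_p$, and $T_p$ acts on the quotient as $T_{p/D}$. The spectrum then consists of the numbers $\ln\vert z\vert$ for the roots $z$ of $D$, together with the spectrum of the symbols $p/D$. If all the symbols are polynomials in $z^g$, the chain consists of $g$ decoupled chains with the same law.

It therefore suffices to study {\it reduced} families of degree $d\geq2$. These have no common root, and are not made of polynomials in $z^g$ for any $g>1$.

\subsection{Irreducibility of the group}

Take a homogeneous reference chain with symbol $p^0\in\mathcal P$, and set $A=T_{p^0}$. Then $A$ normalizes $\Gamma$, whose generators are
\begin{eqnarray}
R_{m,p}=1+\frac{\psi^{(m)}\otimes f_{m,p}}{p^0(0)},\qquad f_{m,p}(u)=\sum_\alpha p_\alpha u_{m+\alpha},\qquad\det R_{m,p}=\frac{p(0)}{p^0(0)}
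\label{gencorr}
\end{eqnarray}
The forms $f_{m,p}$ have no common kernel, because the symbols have no common root.

Let $F\neq0$ be an invariant subspace of $\mathbb C^d$. By Eq. \ref{gencorr}, the set of $m$ with $\psi^{(m)}\in F$ is non-empty. It is stable under translation by the elements of
\begin{eqnarray}
\mathcal J=\{j:\ f_{j,p}(\psi^{(0)})\neq0\text{ for some }p\in\mathcal P\}
\end{eqnarray}
Each sequence $j\mapsto f_{j,p}(\psi^{(0)})$ solves the reference recurrence, and one of them is non-zero. So $\mathcal J$ is unbounded in both directions, and the sums of its elements form a group $g\mathbb Z$.

Multiplying the series $\sum_{m\geq1}\psi^{(0)}_mz^{-m}$ by $p(z)$ and by $p^0(z)$ gives
\begin{eqnarray}
\frac{p(z)}{p^0(z)}=1-\frac{1}{p^0(0)}\sum_{j\geq1}f_{j,p}(\psi^{(0)})\,z^{-j}
\end{eqnarray}
All these fractions are therefore functions of $z^g$. Their least common denominator is $p^0$, so $p^0$ and then all the symbols are polynomials in $z^g$. For a reduced family, this forces $g=1$. Hence $F$ contains all the $\psi^{(m)}$, and $\Gamma$ is irreducible.

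\subsection{Case of two symbols whose constant terms are not opposite}

Suppose that $p^0$ and $p\neq p^0$ can be chosen with $p(0)\neq-p^0(0)$. This is always possible when $\mathcal P$ has at least three elements. The generators $R_{m,p}$ then have infinite order, so that $N_m=\psi^{(m)}\otimes f_{m,p}$ belongs to $\mathfrak g$ for all $m$.

Assume that $\mathfrak g$ is diagonalizable. Then $f_{m,p}(\psi^{(m)})\neq0$, and two rank-one elements of $\mathfrak g$ with the same image are proportional. Applied to $N_m$ and to its conjugate by $R_{m,p'}$, this shows that $f_{m,p'}$ is a multiple of $f_{m,p}$ for every $p'\in\mathcal P$. All the generators then have the form $1+tN_m$ and commute, which contradicts irreducibility.

By the Dichotomy, Eq. \ref{R} holds, and the exponents are distinct.

\subsection{Case of binary disorder with opposite constant terms}

It remains to study $\mathcal P=\{p^0,p\}$ with $p(0)=-p^0(0)$. Set $B=T_p$. The matrix $R=A^{-1}B$ is a reflection of order two, and its conjugates by the powers of $A$ generate $\Gamma$. In particular, $\mathfrak g$ is traceless. The Dichotomy leaves three possibilities.

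\subsubsection{Non-zero diagonalizable Lie algebra}

There are at least two weight spaces of $\mathfrak g$ in $\mathbb C^d$. They are permuted by $A$, and transitively by $\Gamma$, so $R$ must move one of them. Since $R-1$ has rank one, the weight spaces are lines and $R$ acts on them as a transposition.

The permutations induced by $A$ and $B$ thus differ by a transposition and generate a transitive group. So one of them is a $d$-cycle and the other has two cycles. Together with $p(0)=-p^0(0)$, this gives
\begin{eqnarray}
\mathcal P=\left\{z^d-c_1c_2,\ (z^s-c_1)(z^{d-s}-c_2)\right\},\qquad0<s<d,\quad c_1,c_2\in\mathbb C^*
\label{monomial}
\end{eqnarray}

Conversely, consider a reduced family of this form. Take a weighted permutation matrix with two cycles, of lengths $s,d-s$ and of weight products $c_1,c_2$. Take also its product with a transposition that joins the two cycles. By Levelt's theorem, this pair is conjugate to the two transfer matrices. Under the random product, each basis vector follows an irreducible Markov chain on the $d$ lines. By the ergodic theorem they all grow at the same rate, so the $d$ exponents coincide.

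\subsubsection{Vanishing Lie algebra}

The group $\Gamma$ is then finite and preserves a positive definite form $Q$. By irreducibility, $Q$ is unique up to a factor. Since $A$ normalizes $\Gamma$ and $B=AR$, there is a real $\lambda\neq0$ with
\begin{eqnarray}
Q(Au)=Q(Bu)=\lambda\,Q(u)
\label{orth}
\end{eqnarray}
All the exponents are equal to $\frac12\ln\lambda$.

\subsubsection{Irreducible Lie algebra}

If $\mathfrak g$ contains an operator of rank one, the exponents are distinct by subsection \ref{sub_crit}. Otherwise, Appendix \ref{sec_app} shows that $\mathfrak g=\mathfrak{so}(Q)$ for a non-degenerate real form $Q$ preserved by $R$. This form is again unique up to a factor, so Eq. \ref{orth} holds. Let $(d_+,d_-)$ be its signature. An indefinite invariant form is a known source of degenerate exponents \cite{goldsheid,filip}. Here the Constraint determines the multiplicities exactly.

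Iterating Eq. \ref{orth} in both directions shows that the Oseledets spaces of $\gamma$ and $\gamma'$ are $Q$-orthogonal unless $\gamma+\gamma'=\ln\vert\lambda\vert$. If $\gamma\neq\frac12\ln\vert\lambda\vert$, its space $E$ is thus isotropic and dual to another Oseledets space. Every endomorphism of $E$ is then the block $X_{00}$ of some $X\in\mathfrak{so}(Q)$, and the Constraint forces $\dim E=1$.

Let $E_c$ be the space of the central value $\frac12\ln\vert\lambda\vert$, possibly zero. The restriction of $Q$ to $E_c$ is non-degenerate and has the same difference $d_+-d_-$. The blocks on $E_c$ include $\mathfrak{so}(Q\vert_{E_c})$. If this restriction were indefinite with $\dim E_c\geq3$, the blocks would act irreducibly and would include a boost with eigenvalues $\pm1$. This violates both cases of the Constraint. So either $\dim E_c=\vert d_+-d_-\vert$, or $d_+=d_-$ and $\dim E_c=2$.

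We finally exclude $E_c=0$. In that case, the fast half $U$ and the slow half $S$ of the Oseledets decomposition would be transverse maximal isotropic subspaces. Such subspaces form two families, distinguished by the parity of the dimensions of their intersections. Transversality therefore makes the family of $U$ a function of the family of $S$. Since $U$ and $S$ are independent, the family of $U$ is non-random. By covariance, both $AU$ and $BU=ARU$ belong to it. This is impossible, because the reflection $R$ exchanges the two families.

\subsection{Conclusion : list of the exceptions}

Suppose conversely that Eq. \ref{orth} holds for some non-degenerate $Q$, and that Eq. \ref{monomial} does not hold. Then $\mathfrak g\subset\mathfrak{so}(Q)$ contains no operator of rank one. So either $\mathfrak g=0$ and $Q$ is definite, or $\mathfrak g=\mathfrak{so}(Q)$. This completes the classification.

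{\bf Theorem 3.} {\it Consider independent identically distributed rows with $\overline{\ell}<\infty$ and a reduced family $\mathcal P$ of degree $d\geq2$. The exponents are distinct outside the following two cases. In both, $\mathcal P$ has exactly two elements, with opposite constant terms.

(1) The symbols have the form of Eq. \ref{monomial}. Then all the exponents coincide.

(2) The symbols do not have this form, and Eq. \ref{orth} holds for a non-degenerate form of signature $(d_+,d_-)$. Then the exponent $\frac12\ln\vert\lambda\vert$ has multiplicity $\vert d_+-d_-\vert$ if $d_+\neq d_-$, and multiplicity $2$ if $d_+=d_-$. All the other exponents are non-degenerate.}

Eq. \ref{orth} can be read from the symbols: it holds if and only if the roots of each symbol, counted with multiplicity, are invariant under $z\to\lambda/z$. This condition is clearly necessary. When it holds, Levelt's theorem conjugates $(A,B)$ to the transposes of $(\lambda A^{-1},\lambda B^{-1})$. The conjugating matrix is unique up to a factor, so it can be chosen real, and it is symmetric or antisymmetric. The second option is excluded by $\det R=-1$.

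\subsection{Example of a direct transition between $n=0$ and $n=d$}

Let each site choose at random between the symbols $1+z+\dots+z^d$ and $z^d-1$, which form a reduced family. Complete $(u_m,\dots,u_{m+d-1})$ by the number $-(u_m+\dots+u_{m+d-1})$. Each transfer matrix only permutes these $d+1$ numbers, so all the exponents vanish.

Under the tilt of Eq. \ref{tilt}, this disordered chain passes directly from $n=0$ to $n=d$. The example exists already for $d=2$. By Theorem 1, arbitrarily weak additional independent noise on $K_{m,m+1}$ opens all the $d-1$ intermediate phases.

\section{Conclusions}
\label{sec_conclusion}

The intermediate phase found in Ref. \cite{monthus} for $d=2$ and Cauchy disorder is one instance of a general rule. In a connected Kitaev $\alpha$-chain of any range, independent noise on one coupling separates all the Lyapunov exponents, so the topological index changes by unit steps. This establishes the premise of Ref. \cite{motrunich} for these chains, with no regularity assumption on the noise and for every stationary background. For independent sites with correlated couplings, direct transitions can survive only through common factors, decoupled chains, or the two binary families of Theorem 3.

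The proofs use real couplings and non-vanishing extreme couplings. They give no closed formula for the exponents. Apart from Eq. \ref{optimal}, the lower bound on the widths is not explicit, and its dependence on the strength of the noise remains to be determined.

\appendix

\section{Irreducible Lie algebras normalized by a reflection}
\label{sec_app}

We give a direct proof of the real version that we need of a proposition of Ref. \cite{beukers}. Let $\mathfrak g\subset\mathfrak{sl}_d(\mathbb R)$ be irreducible and normalized by a reflection $R$ of order two. Assume that it contains no operator of rank one. Write $R=1-2\,e\otimes f$ with $f(e)=1$, and let $\Pi=\ker f$.

Decompose $\mathfrak g=\mathfrak k\oplus\mathfrak p$ into its even and odd parts under conjugation by $R$. The elements of $\mathfrak k$ preserve $\mathbb Re$ and $\Pi$. Those of $\mathfrak p$ have the form $y\otimes f+e\otimes\phi$ with $y\in\Pi$ and $\phi(e)=0$.

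The subspace $\mathbb Re+\mathfrak pe$ is $\mathfrak g$-invariant, so every $y\in\Pi$ occurs. Since there is no operator of rank one, $y=0$ if and only if $\phi=0$. Hence $\mathfrak p$ consists of the operators
\begin{eqnarray}
X_y=y\otimes f+e\otimes\chi(y,\cdot),\qquad y\in\Pi
\end{eqnarray}
where $\chi$ is a non-degenerate bilinear form on $\Pi$.

Let $Z\in\mathfrak k$, with $Ze=\epsilon e$. The condition $[Z,X_y]\in\mathfrak p$ reads
\begin{eqnarray}
\chi\left((Z-\epsilon)y,y'\right)+\chi\left(y,(Z-\epsilon)y'\right)=0\qquad\text{for all }y,y'\in\Pi
\end{eqnarray}
So $Z-\epsilon$ is traceless on $\Pi$, and ${\rm tr}\,Z=0$ gives $\epsilon=0$. For $Z=[X_y,X_{y'}]$ one has $\epsilon=\chi(y,y')-\chi(y',y)$, so $\chi$ is symmetric.

The form $Q(te+y)=t^2-\chi(y,y)$ is therefore invariant under $\mathfrak k$, $\mathfrak p$ and $R$. The $X_y$ and their commutators span $\mathfrak{so}(Q)$, so $\mathfrak g=\mathfrak{so}(Q)$.

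\end{document}
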